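\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\begin{document}
\title{Which Thomas-Fermi profiles of an atomic-molecular Bose-Einstein
condensate are limits of exact solutions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santos, Pires and Giugno found four mixed Thomas-Fermi profiles for an
atomic-molecular condensate in an isotropic harmonic trap, and tested them
numerically. We decide all four cases rigorously in the thermodynamic limit of
the trap. For repulsive interspecies interaction, the Gross-Pitaevskii equations
have no radial in-phase solution at all once the trap is weak enough. For
attractive interaction, one in-phase profile is a uniform limit of exact
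solutions, while every radial in-phase solution stays a fixed distance from the
other. The out-of-phase profile, previously considered valid, is not a limit of
solutions. The ground states converge to a corrected profile, given in closed
form, whose density jump is about $1.9$ times larger for the parameters used in
that work.
\end{abstract}

\maketitle

\section{Introduction}

A Feshbach resonance or a Raman transition can convert condensed atoms
coherently into diatomic molecules. The resulting atomic-molecular Bose-Einstein
condensate (AMBEC) has come within experimental reach with the production of a
molecular condensate from bosonic atoms and the observation of coherent reaction
dynamics \cite{zhang}. Because of the conversion, its stationary states come in
two types, in-phase and out-of-phase.

In mean-field theory these states solve two coupled Gross-Pitaevskii equations
(GPE). The Thomas-Fermi approximation (TFA) drops the kinetic terms. The
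remaining algebraic system has several branches, and one has to decide which of
them describe actual solutions.

Earlier answers were numerical. Cusack \textit{et al.} \cite{cusack} computed
families of states of both types, and Xu, Lu and Li \cite{xu} studied phase
separation within the TFA. The closest work is that of Santos, Pires and Giugno
\cite{santos}, who obtained four mixed profiles and used them to start a
relaxation algorithm. They reported agreement for the profiles $S_{+-+}$ and
$S_{-++}$, and found no solution for $S_{-+-}$. For $S_{+++}$ they found an
unexplained excess of density at the centre, and no solution beyond
$7\times10^5$ particles. Failure of a relaxation algorithm does not show that a
solution is absent, since such algorithms generally miss saddle points.

Two other lines of work are relevant. The homogeneous AMBEC is known to form a
liquid that coexists with the vacuum at zero pressure
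\cite{timmermans,wang}. Rigorous Thomas-Fermi limits are known for energy
minimizers of condensates without conversion
\cite{karali,aftalion,gallo,goldman}. Neither line covers $S_{+++}$ and
$S_{-+-}$, which consist of saddle points of the local energy.

In this work we settle the four cases by proof, in the limit of large particle
number that keeps the profile fixed. The main result, Theorem~\ref{thm:no}, is a
nonexistence theorem for in-phase states, stable or not.
Theorem~\ref{thm:yes} justifies $S_{-++}$ and corrects $S_{+-+}$.
Section~\ref{sec:model} sets up the model and Section~\ref{sec:tfa} the TFA. The
theorems are stated and proved in Section~\ref{sec:exact} and compared with
Ref.~\cite{santos} in Section~\ref{sec:disc}. Section~\ref{sec:concl} concludes.

\section{The model and the Gross-Pitaevskii equations}
\label{sec:model}

We keep the assumptions of Ref.~\cite{santos}. The detuning is zero, the
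conversion strength is $\alpha>0$, and the interaction strengths are
\[
U_1=a^2,\qquad U_2=b^2,\qquad U_{12}=\gamma ab,\qquad \gamma=\pm1,\qquad 0<b<2a .
\]
Set $\hbar$ and the atomic mass equal to one. Let $\ep$ be the trap frequency and
$x$ the physical position multiplied by $\ep$, with $r=|x|$. The atomic and
molecular wave functions are $u$ and $\beta v$, with $u,v\ge0$. In-phase states
have $\beta=+1$ and out-of-phase states have $\beta=-1$. Put
\[
\Phi=(u,v),\qquad n=u^2+2v^2,\qquad m=\mu-r^2/2,\qquad D=\mathrm{diag}(1,1/2),
\]
so that $m$ is the local chemical potential. For $\mu>0$ it vanishes at
$R=\sqrt{2\mu}$. The particle number is $N=\ep^{-3}\int n\,d^3x$, and the grand
potential is $\ep^{-3}\mathcal G$, where $\mathcal G=\int(K+W)\,d^3x$ and
\[
K=\frac{\ep^2}{2}|\nabla u|^2+\frac{\ep^2}{4}|\nabla v|^2,\qquad
W(\Phi,m)=\frac12(au^2+\gamma bv^2)^2+\beta\alpha u^2v-mn .
\]
The GPE are $\ep^2D\Delta\Phi=\nabla_\Phi W$, that is,
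\begin{align}
\ep^2\Delta u&=2qu,\qquad q=a^2u^2+\gamma abv^2+\beta\alpha v-m,\label{gpu}\\
\ep^2\Delta v&=4(b^2v^2+\gamma abu^2-2m)v+2\beta\alpha u^2.\label{gpv}
\end{align}
A \emph{solution of the GPE} will mean a radial $C^2$ solution on $\mathbb R^3$
with $u,v>0$ that tends to zero at infinity.

We let $\ep\to0$ with $a,b,\alpha,\mu$ fixed. This is the usual thermodynamic
limit of a trapped gas, $N\propto\ep^{-3}$. The TFA profiles do not depend on
$\ep$. We omit the sector $\gamma=\beta=-1$, which has no profile in
Ref.~\cite{santos}. The letters $c,C$ denote positive constants independent of
$\ep$, and limits are taken along subsequences.

With $H=K-W$, radial solutions satisfy
\begin{equation}
H'=-\frac{4K}{r}-rn,\qquad
\frac{\ep^2}{2}\Delta(\Phi\cdot D\Phi)=2K+\Phi\cdot\nabla_\Phi W .
\label{ident}
\end{equation}
Here $\Phi\cdot\nabla_\Phi W=2(au^2+\gamma bv^2)^2+3\beta\alpha u^2v-2mn$. In the
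three sectors considered, the sum of the first two terms is at least $c|\Phi|^3$
for large $|\Phi|$. The maximum principle and the radial equations therefore give
\begin{equation}
|\Phi|\le C\ \text{ on }\mathbb R^3,\qquad
\ep|\Phi'|+\ep^2|\Phi''|\le C\ \text{ on bounded sets}.
\label{bounds}
\end{equation}
Since $u,v\ge0$, Taylor's formula then gives, on bounded sets,
\begin{equation}
\ep^2u'^2\le Cu,\qquad \ep^2v'^2\le Cv. \label{taylor}
\end{equation}

\section{Thomas-Fermi approximation}
\label{sec:tfa}

The TFA selects a critical point of $W(\cdot,m)$ at each radius. The critical
points are the vacuum, the molecular state $M(m)=(0,v_M)$ with
$v_M=\sqrt{2m}/b$, and the mixed states. In terms of $z=u^2/v^2$, the mixed
states are
\begin{equation}
v=\frac{\beta\alpha(z-4)}{2(2a-\gamma b)(az+\gamma b)},\qquad
m=\frac{\alpha^2(z-4)(az-2\gamma b)}{4(2a-\gamma b)^2(az+\gamma b)} .
\label{param}
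\end{equation}
Put $\mu_\pm=2\alpha^2/(2a\pm b)^2$. The profiles of Ref.~\cite{santos} are
labelled by $\gamma$, $\beta$ and the choice of a root. They arise as follows.
\begin{itemize}
\item For $\beta=+1$ and $z\ge4$, one has $dm/dz>0$ and $m$ runs from $0$ to
$\infty$. This defines a branch $Z(m)=(u_Z,v_Z)$, smooth up to $m=0$, with
\begin{equation}
Z(m)=\frac m\alpha(2,1)+O(m^2),\qquad v_Z<\frac{\alpha}{2a(2a-\gamma b)} .
\label{Z}
\end{equation}
Continued by the vacuum for $m<0$, it is $S_{+++}$ if $\gamma=+1$ and $S_{-+-}$
if $\gamma=-1$.
\item For $(\gamma,\beta)=(-,+)$ and $0<z<b/a$, $m$ increases from $\mu_+$ to
$\infty$. Continued by $M$ for $0<m\le\mu_+$ and then by the vacuum, this is
$S_{-++}$.
\item For $(\gamma,\beta)=(+,-)$ one has $0<z<4$, and $m$ covers an interval
$[\mu_d,\mu_-)$. Two roots merge at the spinodal point $\mu_d<0$. The profile
$S_{+-+}$ is $M$ for $m\ge\mu_-$, the mixed state with the larger $v$ for
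$\mu_d\le m<\mu_-$, and the vacuum for $m<\mu_d$.
\end{itemize}

Completing the square gives $W=q^2/2a^2+g(v)$, where $g$ is a cubic with
\begin{equation}
a^2g'(v)=m\,[\beta\alpha-2a(2a-\gamma b)v]-\beta\alpha v(\beta\alpha+3\gamma abv).
\label{g}
\end{equation}
For $\beta=+1$ define
\[
\Sigma=\{u\ge0,\ v\ge0,\ \alpha+3\gamma abv\ge0\},
\]
which is the whole quadrant when $\gamma=+1$. For $m>0$ the quadratic $g'$ is
positive at $v=0$. It is negative at infinity if $\gamma=+1$, and at
$\alpha/3ab$ if $\gamma=-1$. Hence \emph{$v_Z$ is the unique maximum point of $g$
in $\Sigma$, and is nondegenerate}. Since $(q,v)$ are local coordinates where
$u>0$, $Z(m)$ is a nondegenerate saddle of $W$. The only critical points in
$\Sigma$ are $0$, $Z$ and possibly $M$. We also have
\begin{equation}
\partial_vq=\alpha+2\gamma abv>0,\qquad q\ge a^2u^2+\tfrac23\alpha v-m
\qquad\text{in }\Sigma .
\label{qS}
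\end{equation}

For $(\gamma,\beta)=(+,-)$ we need the zero-pressure point of
Refs.~\cite{timmermans,wang}. In this model it is
\begin{equation}
\mu_c=-\frac{\alpha^2z_c^2}{2(z_c+2)(az_c+b)^2},\qquad
z_c=\frac{b+\sqrt{b^2+16ab}}{2a}. \label{muc}
\end{equation}
Let $S^c_{+-+}$ equal $S_{+-+}$ where $m>\mu_c$ and the vacuum where $m<\mu_c$.

\begin{lemma}\label{lem:min}
The unique minimizer of $W(\cdot,m)$ in the quadrant is $M$ for
$(\gamma,\beta)=(+,+)$ and $m>0$; $S_{-++}$ for $(-,+)$; and $S^c_{+-+}$ for
$(+,-)$ and $m\ne\mu_c$. Moreover $\mu_d<\mu_c$.
\end{lemma}

\pf $W$ is coercive. If $\beta=+1$ and $m\le0$, it is positive except at the
origin. No minimizer has $v=0<u$: for $\beta=-1$ we have $\partial_vW<0$ there,
and for $\beta=+1$, $m>0$ we have $W(u,0)\ge-m^2/2a^2>-2m^2/b^2=W(M)$. So
minimizers are critical points.

A mixed minimizer must lie at the local minimum of $g$. This excludes $Z$, and
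selects the larger root for $(+,-)$. The vacuum is excluded for $m>0$. The state
$M$ is excluded when $q(M)=v_M[\beta\alpha+b(\gamma a-b/2)v_M]<0$, which means
$m>\mu_+$ for $(-,+)$ and $m<\mu_-$ for $(+,-)$. Finally, for $(+,-)$,
\[
\frac Wn=\frac{\frac12(az+b)^2v^2-\alpha zv}{z+2}-m .
\]
Minimizing over $v$ and then over $z$ gives $az^2-bz-4b=0$ and the value
$\mu_c-m$. Thus the vacuum is the only minimizer for $m<\mu_c$, and is not one
for $m>\mu_c$. In each case a single candidate remains. At $m=\mu_c$ there is a
mixed minimizer, so $\mu_c\ge\mu_d$. Equality is impossible, because at $\mu_d$
the cubic $g$ has no local minimum. \eop

In particular, if $\beta=+1$ and $M\in\Sigma$, then $q(M)>0$ and $M$ is the
unique minimizer of $W$. Its Hessian $\mathrm{diag}(2q(M),8m)$ is positive
definite.

\section{Exact solutions}
\label{sec:exact}

\begin{theorem}\label{thm:no}
Let $\beta=+1$ and let $I\subset(0,\infty)$ be compact. There is $\ep_0>0$ such
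that, for $\mu\in I$ and $0<\ep<\ep_0$:
\begin{enumerate}
\item[(i)] if $\gamma=+1$, the GPE have no solution;
\item[(ii)] if $\gamma=-1$, every solution has $\max v>\alpha/3ab$. By (\ref{Z}),
its uniform distance from $S_{-+-}$ exceeds $\alpha(4a-b)/[6ab(2a+b)]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:yes}
Let $(\gamma,\beta)=(-,+)$ and $\mu>\mu_+$, or $(\gamma,\beta)=(+,-)$ and
$\mu>\mu_c$. For small $\ep$, minimizers of $\mathcal G$ over $u,v\ge0$ exist and
are solutions of the GPE. As $\ep\to0$:
\begin{enumerate}
\item[(i)] for $(-,+)$ they converge to $S_{-++}$ uniformly on $\mathbb R^3$;
\item[(ii)] for $(+,-)$ they are ground states and converge to $S^c_{+-+}$,
uniformly outside any neighbourhood of the sphere $r=\sqrt{2(\mu-\mu_c)}$. No
sequence of solutions converges almost everywhere to $S_{+-+}$.
\end{enumerate}
\end{theorem}

Both parts of Theorem~\ref{thm:no} say that no in-phase solution takes all its
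values in $\Sigma$. In Subsections A--D we suppose that such solutions exist
along a sequence $\ep\to0$, with $\mu$ converging in $I$. We show that near the
centre they settle on $M$ or on $Z$, and then follow them outward to a
contradiction. Theorem~\ref{thm:yes} is proved in Subsection E.

\subsection{Two lemmas and the centre of the trap}

\begin{lemma}\label{lem:esc}
There are no $r>0$ and $\nu>0$ for which $u'>0$, $v>\nu$, $q(u,\nu,m)>0$ and
\[
F:=\tfrac14\ep^2v'^2-W(u,v,m)+W(u,\nu,m)<0 .
\]
\end{lemma}

\pf While these inequalities hold, $q(u,\nu,m)$ increases with $r$. So does
$r^2u'$, by (\ref{gpu}) and (\ref{qS}). Also
\[
F'=-\ep^2v'^2/r-2uu'\,[q(u,v,m)-q(u,\nu,m)]-2r(v^2-\nu^2)\le0 ,
\]
and $F<0$ prevents $v=\nu$. The inequalities therefore persist for all larger
$r$, and $u$ cannot tend to zero. \eop

\begin{lemma}\label{lem:fro}
Fix $m>0$. Let $\Psi=(u,v):\mathbb R\to\Sigma$ be a bounded solution of
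$D\ddot\Psi=\nabla_\Phi W(\Psi,m)$, with conserved energy
$H=\dot u^2/2+\dot v^2/4-W$. Then $\Psi$ is constant if (a) $H\le-W(Z)$, or
(b) $M\in\Sigma$ and $H=-W(M)$.
\end{lemma}

\pf If $u$ has a zero, then $u\equiv0$ and $\ddot v=4(b^2v^2-2m)v$. All
nonconstant bounded solutions of this equation change sign. So assume $u>0$.

(a) We have $\dot u^2/2+\dot v^2/4\le q^2/2a^2+g(v)-g(v_Z)$. If $q$ vanishes at
some time, then $\Psi=Z$ and $\dot\Psi=0$ there, so $\Psi\equiv Z$. Otherwise
$u$ is bounded and strictly convex or concave on $\mathbb R$, which is
impossible.

(b) Passing to a limit of translates, we may assume that $u$ has a positive
maximum at time $0$. There $q\le0$ and $\dot v^2/4=W-W(M)>0$. By time reversal,
take $\dot v(0)<0$. For positive times, as long as $\dot v<0$, the equations
$\ddot u=2qu$ and $\dot q=2a^2u\dot u+\dot v\,\partial_vq$ keep $q$ and $\dot u$
negative. Then
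\[
\frac{d}{dt}\Big(\frac{\dot v^2}{4}-g(v)\Big)=\frac{q\,\dot v\,\partial_vq}{a^2}\ge0,
\qquad\text{so}\qquad \frac{\dot v^2}{4}\ge g(v)-W(M).
\]
For $0\le v\le v(0)$ we have $g(v)=W(\bar u,v)$, where $\bar u\ge u(0)$ solves
$q=0$. As $M$ is the unique minimizer, $g(v)-W(M)\ge c>0$. Hence $v$ becomes
negative, a contradiction. \eop

Let $t=r/\ep$. By (\ref{bounds}), $\Phi(\ep t)$ converges in $C^1_{\rm loc}$ to a
bounded solution $\Psi_0$ of
$D(\ddot\Psi_0+2\dot\Psi_0/t)=\nabla_\Phi W(\Psi_0,\mu)$ with $\dot\Psi_0(0)=0$.
Its energy obeys $\dot H=-4K/t$, so $H(\infty)$ exists and
$\int^\infty K\,dt/t<\infty$. Hence some sequence of translates
$\Psi_0(t_i+\cdot)$, $t_i\to\infty$, converges to a critical point of $W$.

No such sequence converges to the vacuum. Otherwise $q\le-\mu/2$ on arbitrarily
long $t$-intervals, and $\ep^2(ru)''=2q\,ru$ forces a zero of $u$ by Sturm
comparison. Thus $H(\infty)$ is $-W(Z)$ or $-W(M)$, the latter with
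$M\in\Sigma$. By Lemma~\ref{lem:fro}, every limit of translates is constant.
Since the set of limit points is connected,
\begin{equation}
(\Psi_0,\dot\Psi_0)\to(M(\mu),0)\quad\text{or}\quad
(\Psi_0,\dot\Psi_0)\to(Z(\mu),0)\qquad(t\to\infty).
\label{alt}
\end{equation}

Near the edge we use a rescaling argument of the standard kind \cite{gidas}.
Given $r_*\to R$ and $\ell\to0$ with $\ell\ge c\ep^{2/3}$, set
$r=r_*+\ep s/\sqrt\ell$ and $m=\ell y$, and measure $\Phi$ in units of
$\ell/\alpha$. Suppose that $y$, $\Phi$ and $d\Phi/ds$ are bounded at $s=0$. By
continuous dependence, the rescaled functions converge to a solution of
\begin{equation}
u_{ss}=2(v-y)u,\qquad v_{ss}=2u^2-8yv,\qquad y=y_0-\kappa s,\qquad
\kappa=\lim R\ep\ell^{-3/2}.
\label{edge}
\end{equation}
The convergence is in $C^1_{\rm loc}$ on the maximal interval of existence of the
limit, and $u,v\ge0$ there. The potential of (\ref{edge}) is $W_0=u^2v-yn$.
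Since the inequalities in Lemma~\ref{lem:esc} are strict, the limit never
satisfies
\begin{equation}
u_s>0,\qquad v>\nu>\max(y,0),\qquad \tfrac14v_s^2<W_0(u,v,y)-W_0(u,\nu,y).
\label{forb}
\end{equation}

\subsection{A molecular centre is impossible}

Assume the first alternative in (\ref{alt}). Then
$H(0)=-W(\Psi_0(0))\le-W(M)=H(\infty)$, so $K\equiv0$ and $\Psi_0\equiv M(\mu)$.
Note that $M(m)\in\Sigma$ for $0<m\le\mu$.

We claim that $\Phi-M(m)\to0$ uniformly on $[0,R-\delta]$ for every $\delta>0$.
If not, fix a small $\eta$ and centre the variable $t$ at the first radius where
$|\Phi-M|+\ep|\Phi'|=\eta$. This radius is much larger than $\ep$. The limit is
therefore a nonconstant solution of the equation in Lemma~\ref{lem:fro} that stays
near $M$ for all negative times. Since $M$ is a hyperbolic equilibrium, it tends
to $M$ at $-\infty$. So $H=-W(M)$, contradicting Lemma~\ref{lem:fro}(b).

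Fix $\delta$ so small that $\alpha v_M>3m$ on $[R-\delta,R)$. By the claim,
$q>0$ and $u'>0$ on $(0,R-\delta]$. By (\ref{qS}) this continues while
$\alpha v\ge2m$. Since $u$ decays, there is a first $r_*>R-\delta$ with
$\alpha v=2m$, and the claim gives $r_*\to R$. At the next zero of $u'$ we have
$q\le0$, whence $a^2u(r_*)^2\le m(r_*)$. Together with (\ref{taylor}), this shows
that
\[
\ell=\max\{m,\ \ep^{2/3},\ u,\ |\ep\Phi'|^{2/3}\}\big|_{r=r_*}\to0 .
\]
Rescale with this $\ell$. For $s\le0$ the limit has $u_s\ge0$ and $v\ge2y\ge0$.
It exists for all $s\le0$, because $u$ is bounded there and the equation for $v$
is linear.

If $y\not\equiv0$, then $y\ge c$ for $s\le-1$. From $u_{ss}\ge2yu$ we get $u\to0$
as $s\to-\infty$. Then $v_{ss}\le2u^2-16y^2\le-c$ near $-\infty$, which
contradicts $v\ge0$.

If $y\equiv0$, then $v(0)=0$, and $v_s(0)=0$ by nonnegativity. The choice of
$\ell$ makes the initial data nonzero, so $u(0)>0$, again by nonnegativity. For
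small $s>0$ we then have $u_s>0$, $v_s>0$ and
$v_s^2/4=\int_0^su^2v_s\,ds<u^2v$. This is (\ref{forb}) for small $\nu$, a
contradiction.

\subsection{Propagation along the saddle branch}

Assume the second alternative in (\ref{alt}). Dots denote $d/dt$. The Hessian of
$W$ at $Z(m)$ vanishes at $m=0$. So the matrix
$m^{-1}D^{-1}\nabla_\Phi^2W(Z(m),m)$ is smooth on $[0,\mu]$, and by (\ref{Z}) it
equals $\left(\begin{smallmatrix}0&4\\8&-8\end{smallmatrix}\right)$ at $m=0$.
It has smooth eigenvalues $\lambda_+>0>-\lambda_-$ and smooth $D$-orthonormal
eigenvectors $e_\pm$. At $m=0$,
\begin{equation}
\lambda_+=4\theta,\qquad\lambda_-=8+4\theta,\qquad e_+\parallel(1,\theta),
\qquad\theta=\sqrt3-1 .
\label{theta}
\end{equation}
Write $X=\Phi-Z(m)=\xi e_++\zeta e_-$ and $P=W(Z+X,m)-W(Z,m)$. Then
$P=P_2+O(|X|^3)$ with $P_2=\frac m2(\lambda_+\xi^2-\lambda_-\zeta^2)$, and
\begin{equation}
D(\ddot X+2\dot X/t)=\nabla_XP+O(\ep^2). \label{X}
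\end{equation}
Define an energy, an amplitude and three rates by
\begin{gather*}
E=\tfrac12\dot X\cdot D\dot X-P,\qquad
A^2=\dot X\cdot D\dot X+m(\lambda_+\xi^2+\lambda_-\zeta^2),\\
h=-\frac{\dot m}{m}=\frac{\ep^2t}{m},\qquad k=\frac2t+\frac h2,\qquad
j=\frac1t-\frac h4 .
\end{gather*}
They satisfy
\begin{equation}
A^2=2E+2m\lambda_+\xi^2+O(|X|^3). \label{AE}
\end{equation}

Fix a small $\eta>0$. Choose $t_0$ and $L$ so large that, for small $\ep$,
$k\le\eta\sqrt m$ whenever $t\ge t_0$ and $m\ge L\ep^{2/3}$. Enlarge $t_0$ so
that $\Psi_0$ has $A\le\eta\mu^{3/2}/2$ for all $t\ge t_0$. Let $t_*$ be the
first time after $t_0$ at which
\[
A=\eta m^{3/2}\qquad\text{or}\qquad m=L\ep^{2/3}.
\]
Then $t_*\to\infty$. The next estimate is a one-sided form of adiabatic
invariance, adapted to an indefinite energy.

\begin{lemma}\label{lem:ad}
If $\eta$ is small enough, then $E\le o(1)\,m^3+Ck|X||\dot X|$ as $\ep\to0$,
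uniformly on $[t_*/2,t_*]$.
\end{lemma}

\pf Up to (\ref{Q}) the constants do not depend on $\eta$, $t_0$ or $L$. On
$[t_0,t_*]$ we have
\[
|X|\le C\eta m,\qquad k|X|\le CA,\qquad |X|^3+k|X||\dot X|\le C\eta A^2,\qquad
\partial_mP=P_2/m+O(A^2).
\]
Put $V=X\cdot D\dot X$ and $V_+=\xi\,(e_+\cdot D\dot X)$. From (\ref{X}),
(\ref{AE}) and $|\dot e_+|\le Ck$ we obtain
\begin{align*}
\dot E&=-\tfrac2t\dot X\cdot D\dot X+hP_2+O(hmA^2+\ep^2A),\\
\dot V&=\dot X\cdot D\dot X+2P_2+O(\eta A^2+\ep^2|X|),\\
E+\dot V_+&\ge(\tfrac12-C\eta)A^2-C\ep^2|X| .
\end{align*}
Since $k/2-2/t=-j$ and $h-k=-2j$, the leading terms cancel in the combination
\[
\dot E+kE+j\dot V\le(C\eta k+C_0hm)A^2+C\ep^2A ,
\]
where $C_0$ is a constant. Set $\rho=k/10+4C_0hm$ and $Q=E+jV-\rho V_+$. We have
$|j|+\rho\le Ck$. As $\dot h=h/t+h^2$, the derivatives of $j$ and $\rho$ are
$O(k^2)$. Therefore, for small $\eta$,
\begin{align}
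\dot Q+(k-\rho)Q&=(\dot E+kE+j\dot V)-\rho(E+\dot V_+)+O(k^2|X||\dot X|)\nonumber\\
&\le-\tfrac14\rho A^2+C\ep^2A\le C\ep^4/\rho\le C\ep^4t . \label{Q}
\end{align}
An integrating factor is $t^{9/5}m^{-9/20}e^{4C_0m}$, and
\[
\ep^4\int_{t_0}^{t_*}t^{14/5}m^{-9/20}dt
\le\ep^{1/5}\int_0^Rr^{14/5}m^{-9/20}dr\le C .
\]
Hence $Q/m^3\le Ct^{-9/5}m^{-51/20}$. On $[t_*/2,t_*]$ this bound is
$O(t_*^{-9/5})$ where $r\le R/2$. Where $r\ge R/2$ it is
$O(\ep^{9/5-17/10})=O(\ep^{1/10})$. Since $|Q-E|\le Ck|X||\dot X|$, the lemma
follows. \eop

Let $r_*=\ep t_*$ and $m_*=m(r_*)$. There are three cases. In the first two,
$A=\eta m_*^{3/2}$ at $t_*$, and $k/\sqrt m\to0$ there.

\step{Case 1: $m_*$ has a positive limit} The translates by $t_*$ converge to a
solution as in Lemma~\ref{lem:fro}, with $H\le-W(Z)$ by Lemma~\ref{lem:ad}. Its
data at time $0$ are close to, but different from, the isolated equilibrium
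$(Z,0)$. So it is not constant, contradicting Lemma~\ref{lem:fro}(a).

\step{Case 2: $m_*\to0$ and $m_*\ep^{-2/3}\to\infty$} Take $\ell=m_*$. The limit
is a nonconstant solution of (\ref{edge}) with $y\equiv1$. It is close to $(2,1)$
for $s\le0$. By Lemma~\ref{lem:ad} and energy conservation,
\begin{equation}
\tfrac12u_s^2+\tfrac14v_s^2\le W_0(u,v,1)+2=(v-1)(u^2-2v-2). \label{hill}
\end{equation}
It cannot pass through the equilibrium $(2,1)$, where its velocity would vanish.
So it stays in one of the sets $\{v\le1,\ u^2\le2v+2\}$ and
$\{v\ge1,\ u^2\ge2v+2\}$, which meet only at that point. For the same reason
$v\not\equiv1$.

In the first set the solution is bounded, hence global. Then $u$ is concave and
bounded, hence a positive constant. This forces $v\equiv1$, a contradiction. In
the second set $u$ is convex and bounded at $-\infty$, so $u_s>0$ at any point
where $v>1$. Since $W_0(u,1,1)=-2$, inequality (\ref{hill}) gives (\ref{forb}) at
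that point for $\nu$ slightly above $1$. This is again a contradiction.

\subsection{The edge layer}

\step{Case 3: $m_*\ep^{-2/3}$ is bounded} Take $\ell=(R\ep)^{2/3}$, so that
$\kappa=1$. In this subsection $y$ is the independent variable and primes denote
$d/dy$. The limit is a nonnegative solution of
\begin{equation}
u''=2(v-y)u,\qquad v''=2u^2-8yv \label{layer}
\end{equation}
on a maximal interval $(y_1,\infty)$. The branch $Z$ becomes the exact solution
$(2y,y)$. Thus $X=(p,w)=(u-2y,\,v-y)$, and
\[
p''=2wu,\qquad w''=8y(p-w)+2p^2 .
\]
We have $X\not\equiv0$, because $(2y,y)$ changes sign. Put $\chi=w-\theta p$.
Since $\theta^2+2\theta=2$, we obtain the exact equation
\begin{equation}
\chi''+\Omega\chi=\sigma p^2,\qquad
\Omega=\lambda_-y+2\theta p=8y+2\theta u,\qquad \sigma=2(1-\theta^2)>0,
\label{chi}
\end{equation}
with $\lambda_\pm$ as in (\ref{theta}). We shall show that $\chi$ cannot vanish,
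although it must change sign.

\step{Behaviour at $+\infty$} For large $y$ we have $A\le C\eta y^{3/2}$, and
Lemma~\ref{lem:ad} gives $E\le Cy^{-1}|X||X'|\le Cy^{-3/2}A^2$. By (\ref{AE}),
$A^2\le3\lambda_+y\xi^2$. Hence $\xi\ne0$, $|X|\le C|\xi|$, and
$\xi''=(\lambda_++O(\eta))\,y\xi$. In particular $|\xi|''\ge|\xi|$. If
$|\xi|'+|\xi|$ were positive somewhere, it would grow exponentially, contrary to
the bound on $A$. So $|\xi|'\le-|\xi|$, and $X$ and $X'$ decay exponentially.

By (\ref{chi}), the function $B=(\chi'^2+\lambda_-y\chi^2)^{1/2}$ satisfies
$(B^2)'\ge-C\xi^2B$. It vanishes at infinity, so
$B\le C\int_y^\infty\xi^2\le C\xi^2$. By (\ref{theta}), $p$ is a linear
combination of $\xi$ and $\chi$ in which $\xi$ has a nonzero coefficient.
Consequently
\begin{equation}
pp'<0\ \text{ for large }y,\qquad (\chi'^2+\Omega\chi^2)/p^2\to0 .
\label{inf}
\end{equation}

\step{The region $y>0$} We use a function of Sonin-P\'olya type \cite{szego},
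$J=\chi'^2+\Omega\chi^2-2\sigma p^2\chi$. Equation (\ref{chi}) gives
\begin{equation}
J'=\Omega'\chi^2-4\sigma pp'\chi,\qquad
\Big(\frac J{p^2}\Big)'=\chi'^2\Big(\frac1{p^2}\Big)'
+\chi^2\Big(\frac\Omega{p^2}\Big)' .
\label{J}
\end{equation}
Let $y_2=\max(y_1,0)$, and consider the largest half-line in $(y_2,\infty)$ on
which $pp'<0$. There $\Omega\ge8y>0$, and $1/p^2$ is increasing. So is
$\Omega/p^2$. Indeed, for $p>0$ it equals $\lambda_-y/p^2+2\theta/p$, and for
$p<0$ we have $\Omega'=\lambda_-+2\theta p'>0$.

Thus $J/p^2$ is nondecreasing, and it tends to zero by (\ref{inf}). It is not
constant near infinity, since that would give $\chi\equiv0$ and $p\equiv0$.
Therefore
\begin{equation}
J<0,\qquad\text{and hence}\qquad 0<\chi<2\sigma p^2/\Omega . \label{cone}
\end{equation}
If $p>0$, this yields $\theta p<w<Cp$. If $p<0$, then $u\ge0$ gives $|p|\le2y$
and $\Omega\ge4|p|$. Then $\chi<(1-\theta^2)|p|<\theta|p|$, so $\theta p<w<0$.
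In both cases $|p|''=2|w|u\ge0$. So $|p|$ and $|p'|$ cannot decrease as $y$
decreases, and the half-line is all of $(y_2,\infty)$.

The case $p<0$ is impossible. The bounds $|w|\le|p|\le2y$ exclude blow-up, so
$y_2=0$. They also force $p\to0$ as $y\downarrow0$, whereas $|p|$ grows. Hence
$p>0$.

\step{No blow-up} Suppose $y_1\ge0$. Then $p\to\infty$ as $y\downarrow y_1$.
From $p''\ge2\theta p^2$ we get $p'^2\ge4\theta p^3/3$. The energy
$H=u'^2/2+v'^2/4-W_0$ has $H'=n=O(p^2)$ near $y_1$. As $p$ is monotone,
$H=O(p^2)$ there. With $\nu=y+1$,
\[
\tfrac14v'^2-W_0(u,v,y)+W_0(u,\nu,y)=H+W_0(u,\nu,y)-\tfrac12u'^2
\le Cp^2-cp^3<0
\]
near $y_1$. There we also have $u_s=-u'>0$ and $v>\nu$. This is (\ref{forb}), a
contradiction. So $y_1<0$. By the monotonicity just proved, at $y=0$ we have
$p>0$, $p'<0$, $J<0$ and $\chi>0$.

\step{The region $y\le0$} For $r\ge R$, equations (\ref{gpu}), (\ref{gpv}) and
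(\ref{qS}) show that the original $u$ and $v$ are subharmonic. They tend to zero,
so they decrease with $r$. The limit thus has $u',v'\ge0$ for $y\le0$. It is
bounded there, and $y_1=-\infty$.

In this region $w=v-y\ge0$, so $p$ is convex and $p>0>p'$ persists. Also
$\Omega'=8+2\theta u'>0$. By (\ref{J}), $J'\ge0$ while $\chi\ge0$. As $y$
decreases from $0$, therefore, $J\le J(0)<0$ up to the first zero of $\chi$. But
$J=\chi'^2\ge0$ at such a zero, so $\chi>0$ for all $y\le0$. On the other hand,
$2\theta>1$ gives
\[
\chi=v-\theta u+(2\theta-1)y\to-\infty\qquad(y\to-\infty).
\]
This contradiction proves Theorem~\ref{thm:no}. \eop

\subsection{The profiles that are attained}

We now prove Theorem~\ref{thm:yes}.

\step{Existence} $W$ is bounded below, and $W\ge cr^2|\Phi|^2$ for large $r$. The
direct method gives a minimizer over $u,v\ge0$. In polar coordinates,
$\mathcal G(\Phi)$ is the angular kinetic energy plus the average, over
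directions $\omega$, of $\mathcal G$ evaluated on the radial function
$\Phi(r\omega)$. So every minimizer is radial.

Replacing $u^2v$ by $u^2|v|$ removes the sign constraints. Minimality then gives
(\ref{gpu}) and $|\ep^2\Delta v-4(b^2v^2+\gamma abu^2-2m)v|\le2\alpha u^2$. By
elliptic regularity, $\Phi$ is $C^1$ with locally bounded Laplacian. Equation
(\ref{gpv}) holds where $v>0$, while $v'=\Delta v=0$ almost everywhere on
$\{v=0\}$. Hence (\ref{ident})--(\ref{taylor}) remain valid.

\step{Convergence} Let $r_\ep\to r_0$, where $W(\cdot,m(r_0))$ has a unique
minimizer $\Phi_0$. Suppose first that $r_\ep/\ep\to\infty$. Then
$\Phi(r_\ep+\ep s)$ converges in $C^1_{\rm loc}$ to a bounded Lipschitz function
$\Psi$. On each bounded interval, $\Psi$ minimizes
$\int(\frac12\Psi_s\cdot D\Psi_s+W-\min W)\,ds$ among nonnegative pairs with the
same end values. Compare it with the function that equals $\Phi_0$ except for
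linear interpolation on a unit interval at each end. This shows that the integral
over $\mathbb R$ is finite. So $\Psi\to\Phi_0$ along sequences tending to
$\pm\infty$. The same comparison with these end points shows that the integral is
zero. Thus $\Psi\equiv\Phi_0$.

If $r_\ep/\ep$ is bounded, let $\Psi_0=\lim\Phi(\ep t)$. The previous case and a
diagonal argument give $(\Psi_0,\dot\Psi_0)\to(\Phi_0,0)$ at infinity. Then
$H(0)\le-\min W=H(\infty)$ and $\dot H=-4K/t$, so $\Psi_0\equiv\Phi_0$.

Finally, (\ref{ident}) shows that $\Phi\cdot D\Phi$ is subharmonic outside a
fixed ball, and so is bounded there by its boundary value. With
Lemma~\ref{lem:min}, this proves both convergence statements.

\step{Positivity} For small $\ep$ both components are nontrivial, and $u>0$ by
the strong maximum principle. For $\beta=-1$ the same principle gives $v>0$. In
that case, passing from complex wave functions to their moduli, taken out of
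phase, preserves $N$ and does not raise the energy. So the minimizers are ground
states.

For $(\gamma,\beta)=(-,+)$ the conversion term pushes $v$ towards zero, and we
must show that the constraint is never active. By convergence, $v>0$ on
$[0,R-\delta]$ for each fixed $\delta>0$ and small $\ep$.

We first show that $u$ is exponentially small in the outer region. On a closed
shell where $0<m<\mu_+$ we have $q\ge c$ and $v\ge c$. By (\ref{gpu}),
$u+|u'|\le e^{-c/\ep}$ on a smaller shell $R_1\le r\le R_2$. Let $f$ decrease
smoothly from $1$ to $0$ across this shell, and compare $\Phi$ with
\[
(fu,\tilde v),\qquad \tilde v^2=v^2+(1-f^2)u^2/2 .
\]
The change of $\mathcal G$ in the shell is exponentially small. For $r\ge R_2$,
$K$ decreases by at least $\frac38\ep^2u'^2$, and uniform convergence gives
\[
W(u,v)-W(0,\tilde v)=\tfrac18(4a^2-b^2)u^4+u^2v\,[\alpha-b(a+b/2)v]\ge0 .
\]
By minimality, $\int_{R_2}^\infty u'^2r^2dr$ is exponentially small. Hence
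$u\le\tau:=e^{-c_1/\ep}$ for $r\ge R_2$, with some $c_1>0$.

Next, $v>\tau$ on $[R-\delta,R]$ if $\delta$ is small. Otherwise there is a point
in this interval with $v\le\tau$ and, by (\ref{taylor}),
$\ep|v'|\le C\sqrt\tau$. Since $\ep^2|\Delta v|\le C(v+\tau^2)$, Gronwall's
inequality gives $v(R-\delta)\le C\sqrt\tau\,e^{C\delta/\ep}\to0$. This
contradicts the convergence to $v_M>0$.

For $r\ge R$, let $G$ be the positive decaying solution of
$\ep^2\Delta G=(r^2-R^2)G$ with $G(R)=1$. Since $v$ is small there,
$2q\ge r^2-R^2$, and comparison gives $u\le\tau G$. For $3\ep\le R^2$ the
function $e^{-r^2/2\ep}$ is a subsolution of the equation for $G$, so
$G(s)\ge G(r)e^{-(s^2-r^2)/2\ep}$ for $s\ge r$. It follows that
\[
\ep^2G'^2-(r^2-R^2)G^2=\int_r^\infty\Big(\frac{4\ep^2G'^2}{s}+2sG^2\Big)ds
\ge\ep G^2 .
\]
For small $\ep$, the function $\psi=\tau G^2$ therefore satisfies
\[
\tfrac14\ep^2\Delta\psi\ge(r^2-R^2+\ep/2)\psi
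\ge(r^2-R^2+b^2\psi^2)\psi+\tfrac12\alpha u^2 .
\]
On the other hand,
$\frac14\ep^2\Delta v\le(r^2-R^2+b^2v^2)v+\frac12\alpha u^2$ almost everywhere,
and $v(R)>\psi(R)$. The maximum principle gives $v\ge\psi>0$.

\step{Exclusion of $S_{+-+}$} Suppose that solutions converge to it almost
everywhere. They are uniformly bounded, and the limit has $\nabla_\Phi W=0$.
Testing the second identity in (\ref{ident}) gives $K\to0$ in $L^1_{\rm loc}$.
The first identity then gives $dW/dr=rn$ for the limit, in the sense of
distributions on $r>0$. So the pressure $-W$ cannot jump. But $\mu_d<\mu_c$, and
Lemma~\ref{lem:min} gives $W>0$ just inside the edge of $S_{+-+}$, while $W=0$
outside. This contradiction completes the proof. \eop

\section{Discussion}
\label{sec:disc}

Table~\ref{tab} compares the theorems with the earlier numerical findings.

\begin{table}[h]
\caption{The four mixed profiles.}\label{tab}
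\begin{tabular}{|c|l|l|}
\hline
Profile & Numerical finding \cite{santos} & Proved for $\ep\to0$\\
\hline
$S_{+++}$ & central discrepancy; lost at large $N$ & no in-phase solution exists\\
$S_{-+-}$ & no solution found & no solution is uniformly close\\
$S_{-++}$ & agreement & uniform limit of solutions\\
$S_{+-+}$ & agreement & not a limit; $S^c_{+-+}$ is\\
\hline
\end{tabular}
\end{table}

For $U_1=0.1$, $U_2=0.036$ and $\alpha=1.08$, in the oscillator units of
Ref.~\cite{santos}, formulas (\ref{param}) and (\ref{muc}) give
$\mu_d\approx-0.96$ and $\mu_c\approx-0.86$. The two edges are close in radius,
which is consistent with the agreement reported there. The jump in total density,
however, is about $23$ for $S_{+-+}$ and about $42$ for the true limit.

The proof of Theorem~\ref{thm:no} suggests the following picture, which we offer
only as a heuristic. A saddle branch supports a stationary wave of short
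wavelength. The layer (\ref{layer}) cannot join the branch to the vacuum without
exciting this wave at amplitude $\ep^{2/3}$. In $d$ dimensions its WKB amplitude
in the bulk is then of order $\ep^{5/6}r^{-(d-1)/2}$. For $d=3$ this would reach
$\ep^{-1/6}$ at $r\sim\ep$. A defect created at the edge is thus focused at the
centre, which is where Ref.~\cite{santos} saw the discrepancy.

The results have definite limits. The threshold $\ep_0$ comes from a compactness
argument, so we do not predict the particle number at which in-phase solutions
disappear. Theorem~\ref{thm:no} does not exclude nonradial states, or states
whose molecular wave function changes sign. Our limit keeps $\mu U_1/\alpha^2$
fixed. This suits the data of Ref.~\cite{santos}, where that ratio is about $4$
when $\mu$ is $47$ trap quanta. Letting $N\to\infty$ in a fixed trap sends the
ratio to infinity, and is a different limit that we have not treated.

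\section{Conclusion}
\label{sec:concl}

In the thermodynamic limit of the trap, exactly one of the four mixed profiles of
Ref.~\cite{santos}, namely $S_{-++}$, is a uniform limit of solutions of the GPE.
The profile $S_{+-+}$ describes the ground state after its edge is moved from the
spinodal point to the zero-pressure point (\ref{muc}). The two saddle profiles
fail for the equations themselves, independently of any algorithm. For repulsive
interspecies interaction, a sufficiently weak trap admits no radial in-phase
AMBEC.

\end{document}
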